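# The Hamming bound for degenerate quantum data-syndrome codes, uniformly in the distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ashikhmin, Lai and Brun conjectured that for each distance $d$ there is a length $n(d)$ beyond which all quantum data-syndrome codes obey the Hamming bound for nondegenerate data-syndrome codes. We prove this with $n(d)=2d^2$. We then prove that the threshold can be taken to be an absolute constant, independent of $d$. Both results allow any number of redundant stabilizer measurements. Consequently, over all lengths, distances and measurement schemes together, at most finitely many codes violate the bound.

## 1. Introduction

### Setting

Identify $n$-qubit Pauli operators, up to phase, with $\mathbb F_4^n$. Write $\langle\cdot,\cdot\rangle$ for the trace inner product and $|\cdot|$ for Hamming weight. Let $S\subseteq S^\perp$ be an additive code of size $2^m$, where $m=n-k$ and $k\ge1$.

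A *data-syndrome (DS) code* is $S$ together with a list $g_1,\dots,g_M\in S$ of measured stabilizers that spans $S$. Thus $M\ge m$. Put
$$\sigma(e)=(\langle g_j,e\rangle)_{j=1}^M,\qquad d=\min_{e\notin S}\big(|e|+|\sigma(e)|\big),\qquad t=\lfloor (d-1)/2\rfloor .$$
The code corrects any combination of at most $t$ data and syndrome errors. The case $M=m$ is the setting of the bounds in [1].

The *DS Hamming bound* is the inequality
$$V:=\sum_{i+j\le t}3^i\binom ni\binom Mj\ \le\ 2^M. \tag{H}$$
For nondegenerate codes it follows by counting observed syndromes. For degenerate codes, where $S$ has nonzero words of weight less than $d$, distinct correctable errors can share a syndrome, and the count fails.

### Previous results

- Fujiwara [3] and Ashikhmin, Lai and Brun [1] gave sphere-packing bounds for nondegenerate DS codes.
- For unrestricted codes with $M=m$, [1] proves a weaker linear-programming bound. Its authors observe numerically that for $d=7$ this agrees with (H) when $n\ge36$. They conjecture that for every $d$ there is an $n(d)$ such that (H) holds for $n\ge n(d)$. The journal version [2] also reports that the two bounds merge at large length, and leaves explicit bounds for $M>m$ to future work.
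- Nemec [4] proved the bound for degenerate single-error-correcting codes with $M=m$.
- The ordinary quantum Hamming bound, $\sum_{i\le t}3^i\binom ni\le 2^{n-k}$, was proved for degenerate codes asymptotically in [5], for fixed distance and large length in [6], and in full by Zhang and Chen [7]. Grishin and Zabokritskiy [8] proved a strengthened form, and [9] improves the asymptotic rate bound of [5].

The results in the last item do not count syndrome errors. For example, the $[[5,1,3]]$ code meets the ordinary bound, while (H) with $M=4$ would read $20\le16$. I know of no earlier proof of (H) with an explicit threshold for general $d$, or with a threshold independent of $d$.

### The new result

**Theorem 1.** Consider DS codes with $k\ge1$, degenerate or not, with any number $M\ge n-k$ of measurements.

**(a)** The bound (H) holds whenever $n\ge 2d^2$.

**(b)** There is an absolute constant $n_0$ such that (H) holds whenever $n\ge n_0$, for all $k$, $d$ and $M$.

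Part (a) proves the conjecture of [1], and part (b) reverses its quantifiers. For fixed $n$ we have $d\le n$ and $V$ grows polynomially in $M$, so (H) holds for all large $M$. Hence (b) shows that **at most finitely many DS codes violate (H)**. I do not compute $n_0$, and I do not prove that the set of exceptions is empty.

The only external coding theorem used is Rains's shadow bound [10, Theorem 15]: an $n$-qubit code of dimension greater than one that corrects $t$ errors has $t\le (n+1)/6$.

### Method

Part (a) compares ball intersections with squared Lloyd polynomials, following [1, 5, 6, 7]. For DS codes our estimates make this comparison work only up to $t$ of order $\sqrt n$. The obstacle is that a light stabilizer may be a product of many measured ones, so syndrome errors hide the bias it creates.

The main new argument, in Section 4, treats $t\asymp\sqrt n$. A violating code would be almost perfect, so, as in Lloyd's theorem, its dual weights would lie near zeros of the Lloyd polynomial. We show that translation by a single light stabilizer moves a constant fraction of the dual words away from those zeros.

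For $t\gg\sqrt n$, Section 5 adapts two classical tools to degenerate codes. These are the Johnson and Elias–Bassalygo argument [11], and the eigenfunction form of the first linear-programming bound [12, 13], used on a thin annulus as in [9].

## 2. A counting identity and basic estimates

Call a DS code *violating* if $V>2^M$. Such a code has $t\ge1$. For $0<x\le1$ we have $V\le(1+3x)^n(1+x)^Mx^{-t}$. A violating code therefore satisfies
$$m\ln\frac2{1+x}\le M\ln\frac2{1+x}<n\ln(1+3x)+t\ln\frac1x. \tag{1}$$

Let $\mathcal B\subset\mathbb F_4^n\times\mathbb F_2^M$ be the ball of radius $t$ about zero, so $|\mathcal B|=V$. For $s\in\mathbb F_4^n$ of weight $w$, put
$$I(w)=|\mathcal B\cap(\mathcal B+(s,0))|/V .$$
Then $I(0)=1$, and $I(w)=0$ for $w>2t$.

For $u\in\mathbb F_2^M$, put $s_u=\sum_j u_jg_j$ and
$$L(u)=\sum_{(e,v)\in\mathcal B}(-1)^{u\cdot(\sigma(e)+v)}.$$
Since $u\cdot\sigma(e)=\langle s_u,e\rangle$, summing coordinate by coordinate gives
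$$L(u)=[z^t]\,\Phi_u(z),\qquad \Phi_u(z)=\frac{(1+3z)^{n-|s_u|}(1+z)^{M-|u|}(1-z)^{|s_u|+|u|}}{1-z}. \tag{2}$$

By orthogonality, $2^{-M}\sum_uL(u)^2$ counts the ordered pairs in $\mathcal B$ with the same value of $\sigma(e)+v$. The difference of such a pair has the form $(e,\sigma(e))$ and weight at most $2t$, so it equals $(s,0)$ with $s\in S$. Conversely, every pair with such a difference is counted. Since $L(0)=V$, we get
$$\frac V{2^M}+\Theta=1+\sum_{s\in S\setminus0}I(|s|),\qquad\text{where }\ \Theta:=\frac1{2^MV}\sum_{u\ne0}L(u)^2 .$$
For a violating code this gives
$$\sum_{u\ne0}\Big(\frac{L(u)}V\Big)^2\ \le\ \Theta\ <\ \sum_{s\in S\setminus0}I(|s|). \tag{3}$$

**Lemma 2.** Suppose a violating code has $\kappa:=n/t\ge25$, and put $y=1/(2\kappa)\le0.02$. Then:

(i) $M\le1.5\,t\ln(3e\kappa)\le0.32\,n$.

(ii) If $|s_u|\le2t$, then $L(u)/V\ge\exp(-4y|s_u|-2.01\,y|u|)$.

(iii) For $w\ge1$, both $I(w)\le(2\sqrt y+2y)^w$ and $I(w)\le4y(3/4)^{w-1}$.

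*Proof.* For (i), take $x=1/(3\kappa)$ in (1) and use $\ln\frac2{1+x}>\frac23$. The function $1.5\ln(3e\kappa)/\kappa$ is decreasing and is below $0.32$ at $\kappa=25$.

For the other parts, consider
$$\Phi(z)=(1+3z)^{n_1}(1+z)^{n_2}(1-z)^{n_3-1}=\sum_i c_iz^i,$$
where $n_1\ge n-2t$, $n_2\ge0$ and $0\le n_3\le M+2t$. Thus $n_1\ge0.92n$ and $n_3\le0.4n$. Set $c_i=0$ for $i<0$. We claim that
$$c_i>0\quad\text{and}\quad c_{i-1}\le y\,c_i\qquad(0\le i\le t). \tag{4}$$
This is clear for $i=0$. Assume it below $i$, and take the coefficient of $z^{i-1}$ in
$$\Phi'=\frac{3n_1\Phi}{1+3z}+\frac{n_2\Phi}{1+z}-\frac{(n_3-1)\Phi}{1-z}.$$
The coefficients of $\Phi/(1+3z)$ and $\Phi/(1+z)$ are alternating sums with decreasing terms. They are at least $(1-3y)c_{i-1}$ and $0$, respectively. The coefficient of $\Phi/(1-z)$ lies between $0$ and $c_{i-1}/(1-y)$. Hence
$$ic_i\ge\Big(3\cdot0.92\cdot0.94-\frac{0.4}{0.98}\Big)n\,c_{i-1}\ge2n\,c_{i-1},$$
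which proves (4).

To pass from $\Phi_0$ to $\Phi_u$, replace factors $1+\lambda z$ by $1-z$ one at a time, $|s_u|$ times with $\lambda=3$ and $|u|$ times with $\lambda=1$. At each step (4) applies to the product of the other factors. So the coefficient of $z^t$ is multiplied by
$$\frac{c_t-c_{t-1}}{c_t+\lambda c_{t-1}}\ge\frac{1-y}{1+\lambda y}.$$
This is at least $e^{-4y}$ for $\lambda=3$ and at least $e^{-2.01y}$ for $\lambda=1$. That proves (ii).

For (iii) we may assume $w\le2t$. Take $(n_1,n_2,n_3)=(n-w,M,0)$, so that $c_i$ is the volume of the radius-$i$ ball on the coordinates outside the support of $s$. Summing over the restriction $v$ to that support, and using (4) and $c_t\le V$, gives
$$I(w)=\frac1V\sum_{v\in\mathbb F_4^w}c_{\,t-\max(|v|,|v+s|)}\le\sum_{v\in\mathbb F_4^w}y^{\max(|v|,|v+s|)} .$$
Replacing the maximum by the average bounds the last sum by $(2\sqrt y+2y)^w$. The sum equals $4y$ for $w=1$ and $2y+14y^2\le3y$ for $w=2$. For $w\ge3$,
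$$(2\sqrt y+2y)^w\le 4y\cdot1.31\cdot3^{-(w-2)}\le4y(3/4)^{w-1}.\qquad\blacksquare$$

## 3. Proof of Theorem 1(a)

Suppose a violating code has $n\ge2d^2\ge2(2t+1)^2$. We show that
$$(L(u)/V)^2\ge I(w)\qquad\text{whenever }1\le w:=|s_u|\le2t. \tag{5}$$
Every nonzero $s\in S$ equals $s_u$ for some $u\neq0$, so (5) contradicts (3).

If $t=1$, then $V=1+3n+M\ge55$ and $M<\log_2V$. Therefore
$$L(u)=V-4w-2|u|\ge V-8-2\log_2V\ge V/2.$$
Since $I(1)=4/V$ and $I(2)=2/V$, (5) follows.

If $t\ge2$, then $\kappa\ge25$ and $t/\kappa\le1/8$. Lemma 2(i) gives $4.02\,yM\le0.4\ln(3e\kappa)$. Also $e^{-8y}\ge0.85$. By Lemma 2(ii) and (iii),
$$(L(u)/V)^2\ge0.85^w(3e\kappa)^{-0.4}\ge0.85^{w-1}\cdot\frac2\kappa\ge I(w).$$
The middle inequality holds at $\kappa=25$, where $0.85(75e)^{-0.4}>0.1>2/25$, and hence for all larger $\kappa$. $\blacksquare$

### Reduction for part (b)

Suppose (b) is false, and take a sequence of violating codes with $n\to\infty$. By (a), eventually $t\ge\sqrt n/3$. After passing to a subsequence, either $t\asymp\sqrt n$ or $t^2/n\to\infty$. Sections 4 and 5 exclude these two cases. Asymptotic notation refers to the chosen sequence, and $n$ is always taken large enough.

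## 4. The case $t\asymp\sqrt n$

Lemma 2 applies, with $y\asymp n^{-1/2}$ and $M=O(\sqrt n\log n)$. We prove incompatible upper and lower bounds on $\Theta$.

### Step 1: light stabilizers exist, but there are few of them

By Lemma 2(ii), there is a constant $K$ such that $(L(u)/V)^2\ge n^{-K}$ whenever $|s_u|\le2t$. By Lemma 2(iii), there is a constant integer $w_0\ge2$ such that $I(w)\le\frac12n^{-K}$ for $w>w_0$.

Let $T$ be the set of nonzero words of $S$ of weight at most $w_0$. Let $Z$ be the number of nonzero words of $S$ of weight at most $2t$. Then (3) gives
$$Zn^{-K}\le\Theta<4y|T|+\tfrac12Zn^{-K}.$$
It follows that $\Theta<8y|T|$. In particular, $T$ is nonempty. Since $|T|\le(3n+1)^{w_0}$, it also follows that $Z\le n^{O(1)}$.

Let $r$ be the dimension of the $\mathbb F_2$-span of $T$, and put $r'=\min(r,\lfloor2t/w_0\rfloor)$. The span of $r'$ independent elements of $T$ consists of words of weight at most $2t$. So $2^{r'}\le Z+1$, and $r'=O(\log n)$. Since $t\asymp\sqrt n$, this forces $r=r'$.

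All of $T$ is therefore supported on one set of at most $rw_0=O(\log n)$ coordinates. Hence $|T|\le(\log n)^{O(1)}$, and
$$\Theta\le n^{-1/2}(\log n)^{O(1)}. \tag{6}$$

Fix $u_0$ with $s_{u_0}\in T$. By (3) and (6), $L(u_0)/V\to0$. Lemma 2(ii) then forces
$$y|u_0|\to\infty. \tag{7}$$

### Step 2: the Lloyd polynomial oscillates

Put
$$N=3n+M,\qquad R=\sqrt{t/N}\asymp n^{-1/4},\qquad \alpha(u)=3n-4|s_u|,\qquad\beta(u)=M-2|u|.$$
Call $u$ *typical* if $|\alpha(u)|\le10\sqrt n$ and $|\beta(u)|\le10\sqrt n$. The zero vector is not typical.

**Lemma 3.** Uniformly over typical $u$,
$$L(u)=\frac{e^{t/2}}{R^t\sqrt{\pi t}}\big(C_u\cos\theta(u)+o(1)\big),\qquad \theta(u):=R\big(\alpha(u)+\beta(u)\big)-2nR^3-\frac{\pi t}2,$$
where $C_u$ lies between two positive constants.

*Proof.* Write the numerator in (2) as $\prod(1+\lambda z)$. There are $n$ data factors with $\lambda\in\{3,-1\}$, and their $\lambda$'s sum to $\alpha$. There are $M$ syndrome factors with $\lambda=\pm1$, and their $\lambda$'s sum to $\beta$. For data factors, $\lambda^2=2\lambda+3$ and $\lambda^3=7\lambda+6$. So the power sums $\rho_l=\sum\lambda^l$ satisfy
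$$\rho_1=\alpha+\beta,\qquad \rho_2=N+2\alpha,\qquad\rho_3=6n+7\alpha+\beta,\qquad|\rho_l|\le3^l(n+M).$$
Both $\sqrt nR^3$ and $nR^5$ tend to zero. Hence, uniformly on $|z|=R$,
$$\log\Phi_u(z)=\rho_1z-\frac N2z^2+2nz^3-\alpha z^2-\frac{\rho_4}4z^4+o(1).$$

Apply Cauchy's formula on this circle, use conjugate symmetry, and write the upper half as $z=iRe^{i\varphi}$. This gives
$$L(u)=\frac{e^{t/2}}{\pi R^t}\,\operatorname{Re}\Big(e^{i\theta(u)}\int_{-\pi/2}^{\pi/2}e^{\Psi(\varphi)}\,d\varphi\Big),$$
where
$$\begin{aligned}\Psi(\varphi)={}&\frac t2\big(e^{2i\varphi}-1-2i\varphi\big)+i\sqrt t\,\big[a(e^{i\varphi}-1)-b(e^{3i\varphi}-1)\big]\\&+\alpha R^2e^{2i\varphi}-\frac{\rho_4R^4}4e^{4i\varphi}+o(1).\end{aligned}$$
Here $a=\rho_1R/\sqrt t$ and $b=2nR^3/\sqrt t$. The four numbers $a$, $b$, $\alpha R^2$ and $\rho_4R^4$ are real and uniformly bounded.

Substitute $\varphi=v/\sqrt t$. On the whole range of integration,
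$$\operatorname{Re}\Psi=-t\sin^2\varphi+O(|v|+1)\le-4v^2/\pi^2+O(|v|+1).$$
So the tails of the integral in $v$ are uniformly small. For bounded $v$,
$$\Psi=-v^2+(3b-a)v+c+o(1),\qquad c:=\alpha R^2-\rho_4R^4/4.$$
The integral over $\varphi$ is therefore $\sqrt{\pi/t}\,(C_u+o(1))$, with $C_u=\exp\big(c+(3b-a)^2/4\big)$. $\blacksquare$

The coefficients of $(1+3z)^n(1+z)^M$ are at most those of $e^{Nz}$. So
$$V\le\sum_{i\le t}\frac{N^i}{i!}\le\frac{2N^t}{t!}\le \frac{e^t}{R^{2t}\sqrt t}.$$
With Lemma 3, this gives a constant $C>0$ such that, uniformly over typical $u$,
$$L(u)^2/V\ge C\,t^{-1/2}\big(\cos^2\theta(u)-o(1)\big). \tag{8}$$

### Step 3: translation by $u_0$ spreads the phase

Let $u$ be uniform in $\mathbb F_2^M$. Then $\mathbb E\beta^2=M\le n$. Also
$$\alpha(u)=\sum_{|e|=1}(-1)^{u\cdot\sigma(e)},$$
so $\mathbb E\alpha^2$ counts ordered pairs of weight-one errors with equal syndromes. The sum of such a pair lies in $T\cup\{0\}$, and each nonzero word arises from at most two pairs. Hence $\mathbb E\alpha^2\le3n+2|T|\le4n$.

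By Markov's inequality, $u$ is typical with probability at least $0.95$. Let $\mathcal G$ be the event that both $u$ and $u+u_0$ are typical. Then $\Pr(\mathcal G)\ge0.9$.

Write $\theta=\theta(u)$ and $\theta'=\theta(u+u_0)$. Since $|\alpha(u)-\alpha(u+u_0)|\le4w_0$,
$$\theta-\theta'=2RX+O(R),\qquad X:=\sum_{j\in\operatorname{supp}u_0}(-1)^{u_j}.$$
The variable $X$ is a sum of $|u_0|$ independent signs, and $R^2|u_0|\to\infty$ by (7). Therefore
$$\mathbb E\sin^2(\theta-\theta')=\tfrac12\big(1-(\cos4R)^{|u_0|}\big)+o(1)=\tfrac12+o(1).$$

Now $|\sin(\theta-\theta')|\le|\cos\theta|+|\cos\theta'|$, so $\sin^2(\theta-\theta')\le2\cos^2\theta+2\cos^2\theta'$. The event $\mathcal G$ is invariant under $u\mapsto u+u_0$. Thus
$$4\,\mathbb E[1_{\mathcal G}\cos^2\theta]\ge\mathbb E[1_{\mathcal G}\sin^2(\theta-\theta')]\ge0.4-o(1).$$
By (8),
$$\Theta\ge\mathbb E[1_{\mathcal G}L(u)^2/V]\ge(0.1-o(1))\,C\,t^{-1/2}\asymp n^{-1/4}.$$
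This contradicts (6).

## 5. The case $t^2/n\to\infty$

Every word of $S^\perp\setminus S$ has weight at least $2t+1$. We show that this alone forces $m$ to be larger than (1) allows.

Put $\tau=t/n$ and
$$H(p)=p\ln(3/p)-(1-p)\ln(1-p).$$
Let $\Sigma_a\subset\mathbb F_4^n$ be the sphere of radius $a$, and let $f_a$ be its indicator function. We use the standard estimate
$$e^{nH(a/n)}/(n+1)\le|\Sigma_a|\le e^{nH(a/n)}.$$

For functions on $\mathbb F_4^n$, write $\hat f(s)=\sum_ef(e)(-1)^{\langle s,e\rangle}$ and $(f*g)(s)=\sum_ef(e)g(e+s)$. Let $A$ be the adjacency operator of the Hamming graph, so that $\widehat{Af}(s)=(3n-4|s|)\hat f(s)$. For $f\ge0$ define
$$P(f)=\sum_{s\in S}(f*f)(s),\qquad Q(f)=\sum_{s\in S}\hat f(s)^2=2^m\sum_{c\in S^\perp}(f*f)(c).$$
The last equality is Poisson summation. Both $P$ and $Q$ are monotone in $f\geq0$ and homogeneous of degree two.

### 5.1 An Elias-type bound for degenerate codes

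**Lemma 4.** Let $a$ be a positive integer, put $p=a/n$, and suppose $p-\frac23p^2\le\tau$. Then
$$Q(f_a)\le(2t+1)\,2^mP(f_a). \tag{9}$$
If also $p\le0.135$, then $2^m\ge e^{nH(p)}/\big((2t+1)(n+1)^2\big)$.

*Proof.* Take $J$ words of weight $a$ at pairwise distance at least $2t+1$. Let $p_i$ be the fraction of them that are nonzero in coordinate $i$. Averaging the distance over all $J^2$ ordered pairs gives
$$(1-1/J)(2t+1)\le\sum_i\big(2p_i-\tfrac43p_i^2\big)\le n\big(2p-\tfrac43p^2\big)\le2t.$$
So $J\le2t+1$. Hence, within any coset of $S^\perp$, at most $2t+1$ cosets of $S$ meet $\Sigma_a$.

Now $P(f_a)$ is the sum of $|W\cap\Sigma_a|^2$ over the cosets $W$ of $S$, and $2^{-m}Q(f_a)$ is the same sum over the cosets of $S^\perp$. Cauchy–Schwarz gives (9).

Suppose $p\le0.135$. Let $\mu$ be the product measure with one-coordinate law $(1-p,\frac p3,\frac p3,\frac p3)$. It equals $e^{-nH(p)}$ at each point of $\Sigma_a$. So for $|s|=w$,
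$$e^{-nH(p)}(f_a*f_a)(s)\le\sum_e\sqrt{\mu(e)\mu(e+s)}=\Big(2\sqrt{\tfrac{p(1-p)}3}+\tfrac{2p}3\Big)^w\le0.49^w. \tag{10}$$
The left side vanishes for $w>2a$.

Let $F_w$ be the value of $\hat f_a$ at weight $w$, with $F_{-1}=0$. Since $A\hat f_a=(3n-4a)\hat f_a$,
$$3(n-w)F_{w+1}=(3n-4a-2w)F_w-wF_{w-1}.$$
For $w\le2a$ we have $4a+1.33w\le0.9n$, and therefore
$$3n-4a-2w-w/0.7\ge0.7\cdot3(n-w).$$
By induction, $F_{w+1}\ge0.7F_w>0$ in this range. Thus $F_w^2\ge0.49^w|\Sigma_a|^2$ for $w\le2a$.

Comparing with (10) and summing over $S$ gives
$$Q(f_a)\ge|\Sigma_a|^2e^{-nH(p)}P(f_a)\ge e^{nH(p)}P(f_a)/(n+1)^2.$$
Combine this with (9) and cancel $P(f_a)>0$. $\blacksquare$

### 5.2 Excluding $\tau\le0.122$

Suppose $\tau\le0.122$ along a subsequence. Let $p\in(0,0.135)$ solve $p-\frac23p^2=\tau$, and put $\ell=\ln(3/p)>3.1$. Lemma 4 with $a=\lfloor pn\rfloor$ gives
$$m\ln2\ge nH(p)-O(\log n).$$
Take $x=p/3$ in (1), and use $\ln\frac2{1+p/3}\ge(1-0.481p)\ln2$. We obtain
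$$(1-0.481p)H(p)-\ln(1+p)-\tau\ell\le O\Big(\frac{\log n}n\Big). \tag{11}$$

For $p\le0.135$, Taylor expansion gives
$$p\ell+p-\frac{p^2}2-\frac{p^3}5\le H(p)\le p(\ell+1),\qquad\ln(1+p)\le p-\frac{p^2}2+\frac{p^3}3.$$
So the left side of (11) is at least
$$\tfrac23p^2\ell-\tfrac8{15}p^3-0.481p^2(\ell+1)\ \ge\ p^2(0.185\,\ell-0.553)\ \ge\ 0.006\,p^2\ell .$$
Thus $np^2\ell=O(\log n)$.

If $p>n^{-1/4}$, however, then $np^2\ell\ge\sqrt n$. If $p\le n^{-1/4}$, then $np^2\ell\ge\frac14(t^2/n)\ln n$. Since $t^2/n\to\infty$, both cases give a contradiction.

### 5.3 Excluding $\tau>0.122$

By Rains's bound, we may now pass to a subsequence with $\tau\to\tau_*\in[0.122,\,1/6]$.

**Lemma 5.** Let $0<p<q<3/4$ be constants such that
$$p-\tfrac23p^2<\tau_*,\qquad 2q+2\sqrt{3q(1-q)}+8\tau_*>3. \tag{12}$$
Then $\limsup\,(k/n)\ln4\le D$, where $D=H(q)-H(p)$.

*Proof.* Put $a=\lfloor pn\rfloor$, $b=\lfloor qn\rfloor$ and $\Delta=\lceil n^{2/3}\rceil$. Let $\Omega$ be the set of words of weight strictly between $b-\Delta$ and $b+\Delta$.

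*An inequality on $\Omega$.* With $\zeta=\sqrt{q/(3(1-q))}$, define
$$g(v)=\zeta^{|v|-b}\cos\frac{\pi(|v|-b)}{2\Delta}\quad\text{on }\Omega,\qquad g=0\quad\text{elsewhere}.$$
On $\Omega$ we have $e^{-o(n)}\le g\le e^{o(n)}$. Write $g[j]$ for the value at weight $j$. At a point of $\Omega$ of weight $j$,
$$\begin{aligned}Ag&=j\,g[j-1]+2j\,g[j]+3(n-j)\,g[j+1]\\
&\ge(1-o(1))\,n\big(q\,g[j-1]+2q\,g[j]+3(1-q)\,g[j+1]\big)\\
&=(1-o(1))\,n\Big(2q+2\sqrt{3q(1-q)}\cos\frac\pi{2\Delta}\Big)g[j].\end{aligned}$$
By (12), $Ag\ge(3n-8t+1)g$ on $\Omega$. Off $\Omega$ this inequality is trivial.

Put $G=(Ag-(3n-8t)g)*g$. Then $G\ge g*g$. Its transform is $\hat G(c)=(8t-4|c|)\hat g(c)^2$, which is nonpositive on $S^\perp\setminus S$. Poisson summation gives
$$2^{n+k}P(g)\le2^{n+k}\sum_{s\in S}G(s)=\sum_{c\in S^\perp}\hat G(c)\le8t\,Q(g).$$
By monotonicity of $P$ and $Q$,
$$2^{n+k}P(1_\Omega)\le e^{o(n)}Q(1_\Omega). \tag{13}$$

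*Transfer from $\Omega$ to $\Sigma_a$.* Let $\eta$ have independent coordinates, each taking every nonzero value with probability $\varepsilon/3$, where $\varepsilon=(q-p)/(1-4p/3)\in(0,3/4)$. For any $v\in\Sigma_a$, the weight $|v+\eta|$ is a sum of independent $\mathrm{Bin}(a,1-\varepsilon/3)$ and $\mathrm{Bin}(n-a,\varepsilon)$ variables. Its mean is $qn+O(1)$.

By Chebyshev's inequality, $v+\eta\in\Omega$ with probability $1-o(1)$. By Stirling's formula, each weight occurring in $\Omega$ is taken with probability $e^{-o(n)}$.

Now let $v$ be uniform on $\Sigma_a$, and let $\nu$ be the law of $v+\eta$. It depends only on weight, so $\nu=e^{-nH(q)+o(n)}$ uniformly on $\Omega$. Also $|\hat\nu|\le|\hat f_a|/|\Sigma_a|$. Therefore
$$Q(1_\Omega)\le e^{2nH(q)+o(n)}Q(\nu)\le e^{2nD+o(n)}Q(f_a). \tag{14}$$

Fix any $s$. If $v+s\in\Sigma_a$, then $v+\eta$ and $v+s+\eta$ both lie in $\Omega$ with probability at least $1/2$. Hence
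$$\frac{(f_a*f_a)(s)}{2|\Sigma_a|}\le\nu\big(\Omega\cap(\Omega+s)\big)\le e^{-nH(q)+o(n)}(1_\Omega*1_\Omega)(s),$$
uniformly in $s$. Summing over $S$ gives
$$P(1_\Omega)\ge e^{nD-o(n)}P(f_a). \tag{15}$$

By (12), inequality (9) applies to $a$. Combining (15), (13), (14) and (9), we get
$$2^{n+k}e^{nD}P(f_a)\le e^{2nD+o(n)}\,2^{n-k}P(f_a).$$
So $4^k\le e^{nD+o(n)}$. $\blacksquare$

We now finish the proof. Taking $x=1/27$ in (1) gives $k/n>0.8395-5.02\,\tau$. Write $\tau_*=0.122+\xi_*$, so that $0\le\xi_*<0.045$. Then
$$\liminf\,(k/n)\ln4\ge0.3147-6.96\,\xi_*>0. \tag{16}$$

For $0\le\xi\le0.041$, put
$$p(\xi)=0.1339+1.2\,\xi,\qquad q(\xi)=0.2569-1.8\,\xi.$$
We have $p(\xi)<q(\xi)$ for $\xi<0.041$, with equality at $\xi=0.041$. This pair satisfies (12) whenever $\xi\le\xi_*$, by the following two checks.

- The function $p-\frac23p^2-\xi$ is decreasing in $\xi$. At $\xi=0$ it equals $0.12194\ldots<0.122$.
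- The function $2q+2\sqrt{3q(1-q)}+8(0.122+\xi)$ is concave in $\xi$. Its endpoint values are $3.003\ldots$ and $3.009\ldots$, both greater than $3$.

If $\xi_*\ge0.041$, apply Lemma 5 and let $\xi\uparrow0.041$. This gives $k/n\to0$, contradicting (16).

If $\xi_*<0.041$, use the tangent bound $H(q)\le\ln\frac43+q\ln9$. The function
$$\ln\tfrac43+q(\xi)\ln9-H(p(\xi))+6.96\,\xi$$
is convex on $[0,0.041]$, with endpoint values $0.3113\ldots$ and $0.2981\ldots$. So it is everywhere less than $0.312$. Lemma 5 with $\xi=\xi_*$ now gives
$$\limsup\,(k/n)\ln4\le0.312-6.96\,\xi_*,$$
which again contradicts (16).

Thus there is no sequence of violating codes with $n\to\infty$. This proves Theorem 1(b). $\blacksquare$
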